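\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Equal disks maximize higher Robin eigenvalues]{Equal disks maximize the higher Robin eigenvalues: parameters near the Steklov threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge2$, the $(k+1)$-st Robin eigenvalue of a simply-connected planar domain is smaller than that of $k$ disjoint equal disks of the same total area, provided the perimeter-scaled Robin parameter lies in an interval beginning at $-2\pi k$. The bound is sharp and answers a question of Girouard and Laugesen. For $k\geq3$ it was known only at the endpoint, where it amounts to the Hersch--Payne--Schiffer inequality. The interval obtained is short, and examples show that its length cannot exceed $O(k^{3/4})$. The trial functions are built from Blaschke products. Their branch points cause a loss in Szeg\H{o}'s comparison of $L^2$ norms, which is recovered by changing the sign of the trial function across nodal arcs.
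\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with area $A$ and perimeter $L$. Given $\alpha\in\R$, the Robin problem
\[
\begin{split}
\Delta u+\lambda u&=0\quad\text{in $\Omega$,}\\
\partial_\nu u+\frac{\alpha}{L}u&=0\quad\text{on $\partial\Omega$,}
\end{split}
\]
has eigenvalues $\lambda_1(\Omega;\alpha/L)\le\lambda_2(\Omega;\alpha/L)\le\cdots\to\infty$, listed with multiplicity. Here $\nu$ is the outward normal. Because the parameter is divided by the perimeter, the products $\lambda_j(\Omega;\alpha/L)A$ do not change when $\Omega$ is dilated.

The family contains two classical problems. At $\alpha=0$ it gives the Neumann frequencies of a free membrane. It also encodes the Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$, since $\lambda_{k+1}(\Omega;\alpha/L)$ changes sign at $\alpha=-\sigma_kL$.

Among simply-connected domains, one disk maximizes $\lambda_2A$ for $\alpha\in[-2\pi,2\pi]$, by Freitas and Laugesen \cite{FL20}. Two disks maximize $\lambda_3A$ for $\alpha\in[-4\pi,0]$ by Girouard and Laugesen \cite{GL21}, and for $\alpha\in(0,4\pi]$ by Kim and Laugesen \cite{KL25}. Girouard and Laugesen asked in the introduction of \cite{GL21} whether the pattern continues: do $k$ disks maximize $\lambda_{k+1}A$, for every $k$ and suitable values of $\alpha$? They also pointed to an obstacle. According to computations of Antunes and Freitas \cite{AF12}, three disks fail to maximize $\lambda_4A$ when $\alpha=0$. So for $k\geq3$ one cannot expect an argument that treats all $\alpha\in[-2\pi k,0]$ alike, as the folding method does for $k=2$.

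This paper answers the question affirmatively for every $k$. Write $\D$ for the unit disk in $\C$, and $\D^{\sqcup k}$ for the disjoint union of $k$ copies of it.

\begin{theorem}[The $(k+1)$-st Robin eigenvalue is maximal for $k$ disks]\label{th:main}
For each $k\ge2$ there is a number $\delta_k>0$ with the following property. If $\alpha\in[-2\pi k,-2\pi k+\delta_k]$ and $\Omega\subset\R^2$ is a bounded Lipschitz domain whose boundary is a Jordan curve, then
\begin{equation}\label{eq:main}
\lambda_{k+1}(\Omega;\alpha/L)\,A<\lambda_{k+1}(\D^{\sqcup k};\alpha/2\pi k)\,k\pi .
\end{equation}
The right side is the limit of the left side along the chain of overlapping disks $\bigcup_{j=1}^k\big(\D+2j(1-t)\big)$ as $t\to0$.
\end{theorem}

The right side of \eqref{eq:main} equals $k\pi\lambda_2(\D;\alpha/2\pi k)$ and is given by a Bessel root; see Appendix~\ref{sec:disk}. It vanishes at $\alpha=-2\pi k$ and is positive for larger $\alpha$. At the endpoint, then, the theorem says $\sigma_kL<2\pi k$, which is the Hersch--Payne--Schiffer inequality \cite{HPS75} in strict form. The area plays no role in that inequality. It enters as soon as $\alpha>-2\pi k$, and the content of the theorem is that the best way to distribute the area is in $k$ equal round pieces.

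The proof gives $\delta_k=10^{-6}k^{-8}$. This value is surely far from optimal, and we do not know the largest admissible interval, even for $k=3$. The ranges for $k=1,2$ might suggest that its length grows in proportion to $k$. It does not.

\begin{proposition}[The interval has length $O(k^{3/4})$]\label{pr:fail}
For every sufficiently large $k$, inequality \eqref{eq:main} is reversed for some $\alpha\in(-2\pi k,-2\pi k+120k^{3/4})$ and some Lipschitz domain bounded by a Jordan curve.
\end{proposition}

The method also shows quantitatively that a near-maximizer of $\sigma_kL$ must split conformally into $k$ disks.

\begin{corollary}[Stability of the Hersch--Payne--Schiffer inequality]\label{co:stability}
Let $k\ge2$ and let $\Omega$ be as in Theorem~\ref{th:main}, with $\sigma_kL>2\pi(k-1)$. Then there is a proper holomorphic map $\Omega\to\D$ of degree $k$ all of whose critical values $c$ satisfy
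\[
(1-|c|)^2\le1700\,k^7\,(2\pi k-\sigma_kL).
\]
\end{corollary}

\subsection*{Plan of the paper}
Section~\ref{sec:mainproof} deduces the theorem and corollary from three propositions. The trial functions, described in Section~\ref{sec:trial}, are obtained by composing the second eigenfunction of the disk with a Blaschke product of degree at most $k$. Section~\ref{sec:orthogonality} selects one that satisfies $k$ orthogonality conditions.

Such a trial function does not by itself give a sharp bound. If the critical values reach to a distance $\e$ from the unit circle, its $L^2$ norm can be too small. Section~\ref{sec:area} shows that the relative loss is only $O(\e^2)$. Section~\ref{sec:signs}, the heart of the paper, shows that the same critical values force a gain of order $\e^2$ in the quadratic form. The loss is multiplied by the eigenvalue and the gain is not, so the gain wins while the eigenvalue is small.

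Section~\ref{sec:chains} proves sharpness and Proposition~\ref{pr:fail}. Facts about the disk are gathered in Appendix~\ref{sec:disk}.

\subsection*{Literature on upper bounds for higher eigenvalues}
The first nonzero Neumann eigenvalue is maximal for the disk by Szeg\H{o} \cite{S54} and Weinberger \cite{W56}. The second is maximal for two disks by Girouard, Nadirashvili and Polterovich \cite{GNP09} and Bucur and Henrot \cite{BH19}. Wang and Wang \cite{WW26} recently carried the Robin two-disk theorem over to surfaces with curvature bounded above. These results stop at the third eigenvalue. Bounds of P\'olya type, such as the Dirichlet inequality of Tang and Wang \cite{TW26} for simply-connected domains, apply to every index but have sharp constants only as the index tends to infinity.

Sharp bounds for each index are known in conformally invariant settings. Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP21} showed that $k$ round spheres maximize the $k$-th nonzero eigenvalue on the $2$-sphere. For the Steklov problem, Weinstock \cite{W54} treated $k=1$ and Hersch, Payne and Schiffer \cite{HPS75} treated all $k$. Girouard and Polterovich \cite{GP10} proved sharpness using chains of disks, and strictness for $k=2$. Fraser and Schoen \cite{FS20} proved strictness for smooth metrics when $k\ge3$. If holes are allowed then the supremum of $\sigma_kL$ rises to $8\pi k$, by Girouard, Karpukhin and Lagac\'e \cite{GKL21}, and so Theorem~\ref{th:main} needs its topological hypothesis.

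Three ingredients of the proof have classical sources. Combining Blaschke products with the Borsuk--Ulam theorem is a device from approximation theory, due to Fisher and Micchelli \cite{FM80}. The comparison of $L^2$ norms through subharmonicity is Szeg\H{o}'s \cite{S54}, and was adapted to the Robin problem in \cite{FL20}. Cutting a solution along its nodal set to bound an index from below goes back to Courant, and was applied to minimal surfaces by Choe \cite{C90}. The new step is a quantitative version of that last argument, for approximate solutions, whose dependence on the critical values matches the loss in Szeg\H{o}'s comparison.

\section{\bf Proof of Theorem~\ref{th:main}}\label{sec:mainproof}

Given numbers $\lambda\ge0$ and $\sigma>0$, define quadratic forms on $H^1(\Omega)$ by
\[
\E(\varphi)=\int_\Omega|\nabla\varphi|^2\,dA,\qquad
V(\varphi)=\lambda\int_\Omega|\varphi|^2\,dA+\sigma\int_{\partial\Omega}|\varphi|^2\,ds,\qquad
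Q=\E-V.
\]
The same letters with two arguments denote the associated bilinear forms. By the minimax principle, the condition
\begin{equation}\label{eq:index}
\lambda_{k+1}(\Omega;-\sigma)\ge\lambda
\end{equation}
means that there is no $(k+1)$-dimensional subspace of $H^1(\Omega;\R)$ on which $Q$ is negative definite.

Fix $a\in[-1,-3/4]$ and let $\Lambda=\lambda_2(\D;a)$. Let $v=g(r)e^{i\theta}$ be the corresponding eigenfunction, normalized by $g(1)=1$. Put
\begin{equation}\label{eq:betagamma}
\beta=\frac1\pi\int_\D g^2\,dA,\qquad \gamma=\int_\D|\nabla v|^2\,dA=-2\pi a+\pi\beta\Lambda .
\end{equation}
Fix also a conformal map $h:\Omega\to\D$. To each finite Blaschke product $B$ we attach the trial function $u_B=v\circ B\circ h$. If $B$ has degree $d$ then, as explained in Section~\ref{sec:trial},
\begin{equation}\label{eq:Qu}
Q(u_B)=d\gamma-\sigma L-\lambda\int_\Omega g(|B\circ h|)^2\,dA .
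\end{equation}
When $d\ge2$, define the \emph{depth} of $B$ to be
\[
\e=\max\{1-|B(z)|:z\in\D,\ B'(z)=0\}\in(0,1].
\]

We will prove the following statements, for $k\geq2$.
\begin{enumerate}
\item[(i)] If \eqref{eq:index} holds then some $B$ of degree at most $k$ is \emph{balanced}, meaning that $u_B$ is orthogonal to the negative eigenspace of $Q$. In particular $Q(u_B)\ge0$ (Proposition~\ref{pr:balanced}).
\item[(ii)] Every $B$ of degree $k$ satisfies $\int_\Omega g(|B\circ h|)^2\,dA\ge(\beta-154k\e^2)A$ (Proposition~\ref{pr:area}).
\item[(iii)] If \eqref{eq:index} holds and $B$ is balanced of degree $k$, then $Q(u_B)\ge\e^2/(1700k^7)$ (Proposition~\ref{pr:gain}).
\end{enumerate}

Now let $\alpha=-2\pi k+\delta$ with $0\le\delta\le10^{-6}k^{-8}$, and choose
\[
a=\frac{\alpha}{2\pi k},\qquad \sigma=-\frac{\alpha}{L},\qquad \lambda=\frac{k\pi\Lambda}{A}.
\]
Suppose \eqref{eq:main} is false. Then \eqref{eq:index} holds, and (i) provides a balanced $B$, of some degree $d\le k$. From \eqref{eq:betagamma} and Lemma~\ref{le:disk} we have
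\begin{equation}\label{eq:match}
k\gamma=\sigma L+\beta\lambda A,\qquad \lambda A\le4k\pi(1+a)=2\delta .
\end{equation}

If $d\le k-1$ then \eqref{eq:Qu} and \eqref{eq:match} give $Q(u_B)\le\beta\lambda A-\gamma$. This is negative, since $\beta\lambda A<1$ and $\gamma\ge3\pi/2$, and that contradicts (i). Hence $d=k$, and
\[
Q(u_B)=\lambda\Big(\beta A-\int_\Omega g(|B\circ h|)^2\,dA\Big).
\]
Applying (iii) to the left side and (ii) to the right yields
\[
\frac{\e^2}{1700k^7}\le Q(u_B)\le154k\e^2\lambda A\le308k\delta\,\e^2 .
\]
Since $\e>0$, we get $\delta\ge(523600\,k^8)^{-1}$, contrary to the choice of $\delta$. This proves \eqref{eq:main}. The claim about chains of disks follows from \eqref{eq:main} and Lemma~\ref{le:chain}. \qed

\begin{proof}[Proof of Corollary~\ref{co:stability}]
Take $\lambda=0$, $\sigma=\sigma_k$ and $a=-1$, so that \eqref{eq:index} holds, $v(z)=z$ and $\gamma=2\pi$. A balanced $B$ of degree $d\leq k$ has $0\le Q(u_B)=2\pi d-\sigma_kL$, which forces $d=k$. By (iii), the map $B\circ h$ has the required property.
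\end{proof}

\subsubsection*{Remark}
Flatness of $\Omega$ is used only in (ii), and only through subharmonicity. Inequality \eqref{eq:main} therefore holds, with the same proof, when $\overline\Omega$ carries a smooth conformal metric of nonpositive curvature.

\section{\bf M\"obius transformations, Blaschke products, and trial functions}\label{sec:trial}

\subsection*{M\"obius transformations and Blaschke products}
For $w\in\overline\D$ and $z\in\D$ write
\[
M_w(z)=\frac{z+w}{1+\overline wz}.
\]
This is an automorphism of $\D$ if $|w|<1$, and is the constant $w$ if $|w|=1$. A Blaschke product of degree $d\ge0$ is a function $B=\omega M_{w_1}\cdots M_{w_d}$ with $|\omega|=1$ and $w_j\in\D$. It is holomorphic near $\overline\D$. When $d\ge1$, it is a $d$-sheeted branched covering of $\overline\D$ by itself, with $B^{-1}(\partial\D)=\partial\D$. It has no critical points on the circle and has $d-1$ in $\D$, counted with multiplicity.

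\subsection*{An odd family of Blaschke products}
Let
\[
\Sigma=\{\mathbf w=(w_0,\dots,w_k)\in\C^{k+1}:\max_j|w_j|=1\},
\]
which radial projection identifies with the sphere of dimension $2k+1$. For $\mathbf w\in\Sigma$, run Schur's algorithm backward:
\[
b_{k+1}=0,\qquad b_j(z)=M_{w_j}\big(z\,b_{j+1}(z)\big)\quad(j=k,\dots,0),\qquad B_{\mathbf w}=b_0 .
\]
If $d$ is the first index with $|w_d|=1$, then $b_d$ is a unimodular constant and each later step of the recursion raises the degree by one. Thus $B_{\mathbf w}$ is a Blaschke product of degree $d\le k$. The denominators in the recursion have modulus at least $1-|z|$, so $B_{\mathbf w}(z)$ is continuous in $\mathbf w$ for each $z\in\D$. Finally $B_{-\mathbf w}=-B_{\mathbf w}$, because $M_{-w}(-z)=-M_w(z)$.

\subsection*{Trial functions}
Since $\partial\Omega$ is a Jordan curve, $h$ extends to a homeomorphism $\overline\Omega\to\overline\D$. If $\varphi$ is Lipschitz on $\overline\D$, then $\varphi\circ h$ is continuous on $\overline\Omega$. By conformal invariance it belongs to $H^1(\Omega)$, with $\E(\varphi\circ h)=\int_\D|\nabla\varphi|^2\,dA$.

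In particular $u_B=v\circ B\circ h$ belongs to $H^1(\Omega;\C)$. Its Dirichlet integral is $d\gamma$, as $B$ covers the disk $d$ times, and $|u_B|=g(1)=1$ on $\partial\Omega$. This proves \eqref{eq:Qu}. Note also that $u_{\omega B}=\omega u_B$ when $|\omega|=1$.

\section{\bf Orthogonality of trial functions}\label{sec:orthogonality}

Because $\sigma>0$, the form $\langle f,\varphi\rangle=\E(f,\varphi)+V(f,\varphi)$ is an inner product on $H^1(\Omega;\R)$ equivalent to the usual one. Define an operator $K$ by $\langle Kf,\varphi\rangle=V(f,\varphi)$. It is self-adjoint, and it is compact by the Rellich and trace theorems. We have
\[
\E(f,\varphi)=\langle(I-K)f,\varphi\rangle,\qquad Q(f,\varphi)=\langle(I-2K)f,\varphi\rangle .
\]
Let $F$ be spanned by the eigenvectors of $K$ with eigenvalue greater than $1/2$. The decomposition $H^1(\Omega;\R)=F\oplus F^\perp$ is orthogonal for both $\E$ and $Q$. The form $Q$ is negative definite on $F$ and nonnegative on $F^\perp$.

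Call $B$ \emph{balanced} if $\Re u_B$ and $\Im u_B$ lie in $F^\perp$. If $B$ is balanced then so is $\omega B$, for $|\omega|=1$.

\begin{proposition}[Balanced trial functions are approximate solutions]\label{pr:balanced}
If \eqref{eq:index} holds then a balanced Blaschke product of degree at most $k$ exists. For each balanced $B$, the function $X=\Im u_B$ satisfies $0\le Q(X)\le Q(u_B)$ and
\begin{equation}\label{eq:residual}
Q(X,\varphi)^2\le Q(u_B)\,\E(\varphi),\qquad\varphi\in H^1(\Omega;\R).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:index}, the space $F$ has a basis $f_1,\dots,f_N$ with $N\le k$. Extend the inner product complex-linearly in its first argument, and consider the odd map
\[
\Sigma\to\C^N,\qquad\mathbf w\mapsto\big(\langle u_{B_{\mathbf w}},f_1\rangle,\dots,\langle u_{B_{\mathbf w}},f_N\rangle\big).
\]
The functions $u_{B_{\mathbf w}}$ are bounded in $H^1$ and their values in $\Omega$ depend continuously on $\mathbf w$. Hence they depend continuously on $\mathbf w$ in the weak topology of $H^1$, and the map is continuous. It vanishes somewhere by the Borsuk--Ulam theorem, since $2N\le2k+1$.

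Suppose $B$ is balanced. Then $Q(u_B)$ is the sum of the nonnegative numbers $Q(\Re u_B)$ and $Q(X)$. Write $\varphi_+$ for the component of $\varphi$ in $F^\perp$. The Cauchy--Schwarz inequality for $Q$ on $F^\perp$ gives
\[
Q(X,\varphi)^2=Q(X,\varphi_+)^2\le Q(X)\,Q(\varphi_+).
\]
Since $V\ge0$, we have $Q(\varphi_+)\le\E(\varphi_+)\le\E(\varphi)$, and \eqref{eq:residual} follows.
\end{proof}

\section{\bf Szeg\H{o}'s comparison in the presence of branch points}\label{sec:area}

When $B$ has degree one, Szeg\H{o}'s argument shows that the mean of $g(|B\circ h|)^2$ over $\Omega$ is at least $\beta$. For higher degree this is false, as one sees from $\Omega=\D$ and $B\circ h=z^2$. The next result says that the defect is of second order in the depth.

\begin{proposition}[Loss due to branch points]\label{pr:area}
If $B$ has degree $k\ge2$ and depth $\e$, then
\[
\int_\Omega g(|B\circ h|)^2\,dA\ge(\beta-154k\e^2)A .
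\]
\end{proposition}

\begin{proof}
We may assume $\e\le1/12$, since otherwise the right side is negative. Let $T=B\circ h$. Pushing area forward by $T$ gives the density
\[
m(\zeta)=\sum_{T(z)=\zeta}|T'(z)|^{-2},\qquad\zeta\in\D .
\]
Writing $S(r)=\int_0^{2\pi}m(re^{i\theta})\,d\theta$, we have
\[
A=\int_0^1S(r)\,r\,dr,\qquad\int_\Omega g(|T|)^2\,dA=\int_0^1g(r)^2S(r)\,r\,dr .
\]
Away from the critical values, $m$ is locally a sum of squared moduli of holomorphic functions, namely the derivatives of the local inverses of $T$. Thus $m$ is subharmonic for $|\zeta|<1-\e$, and $S$ is nondecreasing on $(0,1-\e)$.

By Lemma~\ref{le:disk}, $g$ is increasing and $g(r_*)^2=\beta$ for some $r_*<5/6$. Monotonicity of $S$ gives
\begin{equation}\label{eq:Sstar}
S(r_*)\le A\Big/\int_{5/6}^{11/12}r\,dr\le14A .
\end{equation}

To control $S$ beyond the critical values, introduce $P(\zeta)=\prod_c|M_{-c}(\zeta)|^2$, where $c$ runs over the distinct critical values. There are at most $k-1$ of them. The product $mP$ is again locally a sum of squared moduli of holomorphic functions. It is bounded near each $c$, because a critical point of order $p-1$ contributes $O(|\zeta-c|^{-2+2/p})$ to $m$. Therefore $mP$ extends to a subharmonic function on $\D$.

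We have $P\le1$ in $\D$. On the circle $|\zeta|=r_*$,
\[
1-|M_{-c}(\zeta)|^2=\frac{(1-|c|^2)(1-r_*^2)}{|1-\overline c\zeta|^2}\le2\e\,\frac{1+r_*}{1-r_*}\le22\e ,
\]
and so $P\ge1-22k\e$ there. Since the circular means of $mP$ are nondecreasing, it follows that
\begin{equation}\label{eq:Souter}
S(r)\ge(1-22k\e)S(r_*),\qquad r_*<r<1 .
\end{equation}

The definition of $\beta$ says $\int_0^1(g^2-\beta)\,r\,dr=0$. Hence
\[
\int_\Omega g(|T|)^2\,dA-\beta A=\int_0^1\big(g(r)^2-\beta\big)\big(S(r)-S(r_*)\big)\,r\,dr .
\]
For $r<1-\e$ the two factors have the same sign. For $r>1-\e$ the first lies in $[0,1/2]$, and the second is at least $-22k\e S(r_*)$ by \eqref{eq:Souter}. So the integral is at least $-11k\e^2S(r_*)$, and \eqref{eq:Sstar} completes the proof.
\end{proof}

\section{\bf Sign changes across nodal arcs}\label{sec:signs}

The nodal set of $X=\Im u_B$ contains $k$ arcs that lie over the real diameter. If a critical value is real then it also contains an arc that travels from the boundary to the critical point and back to the boundary. Changing the sign of $X$ on one side of any of these $k+1$ arcs leaves $Q(X)$ \emph{exactly} unchanged. It also creates a crease, and rounding off the crease lowers $Q$. If $Q(u_B)$ is too small, this procedure will yield $k+1$ negative directions, one more than \eqref{eq:index} allows.

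\begin{proposition}[Gain due to branch points]\label{pr:gain}
Suppose \eqref{eq:index} holds. If $B$ is balanced, with degree $k\ge2$ and depth $\e$, then
\[
Q(u_B)\ge\frac{\e^2}{1700k^7}.
\]
\end{proposition}

\begin{proof}
Write $\eta=Q(u_B)$. After multiplying $B$ by a unimodular constant, we may suppose that $c=1-\e\in[0,1)$ is a critical value. We work on the disk, identifying a Lipschitz function $\varphi$ on $\overline\D$ with $\varphi\circ h\in H^1(\Omega)$. Then
\[
X=X_0\circ B,\qquad\text{where}\quad X_0(x+iy)=\Im v(x+iy)=\frac{g(r)}{r}\,y .
\]
The function $X$ is Lipschitz on $\overline\D$, and its zero set $Z=\{\Im B=0\}$ has area zero. Lemma~\ref{le:disk} gives $|\nabla X_0|\le8/7$, and so
\begin{equation}\label{eq:EX}
\E(X)\le k\pi(8/7)^2<5k .
\end{equation}

\smallskip\noindent
\boxed{\text{Step 1 --- choose $k+1$ small disks.}}
Divide the interval $(-1,0)$ into $k$ equal parts, and consider the $k$ disjoint open disks having these parts as diameters. Since $B$ has at most $k-1$ critical values, one of the disks, say $U$, contains none. Its preimage consists of $k$ disjoint domains $U_1,\dots,U_k$, each mapped conformally onto $U$.

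In the same way, dividing $(c,1)$ into $k$ equal parts produces a disk $U'$ that contains no critical value. It is disjoint from $U$. In Step 2 we select one component $U_0$ of its preimage. Denote the radius of the disk $B(U_i)$ by $\rho_i$, so that
\[
\rho_0=\frac{\e}{2k},\qquad\rho_1=\dots=\rho_k=\frac1{2k}\le\frac14 .
\]
The set $Z\cap U_i$ is the lift of the real diameter of $B(U_i)$. We call it the \emph{diameter} of $U_i$. It splits $U_i$ into two halves, on which $X$ has opposite signs.

\smallskip\noindent
\boxed{\text{Step 2 --- construct the sign functions.}}
We claim there are locally constant functions $s_0,\dots,s_k:\D\setminus Z\to\{\pm1\}$ such that
\begin{equation}\label{eq:signs}
s_iX=|X|\ \text{ on $U_i$},\qquad s_i\ \text{ is constant on $U_j\setminus Z$ for $j\ne i$}.
\end{equation}

Segments in $\overline\D$ can be lifted through the branched covering $B$, by choosing any continuation whenever the lift arrives at a critical point. For $1\le i\le k$, let $\Gamma_i$ be a lift of $[-1,1]$ that contains the diameter of $U_i$. Then $B$ maps $\Gamma_i$ bijectively to $[-1,1]$. So $\Gamma_i$ is a crosscut of $\D$, that is, a simple arc meeting the circle exactly at its two endpoints. It misses $U_j$ for $1\le j\le k$, $j\ne i$.

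Next take a critical point $z_0$ with $B(z_0)=c$. Near $z_0$ the map $B$ is at least two-to-one, so there are two lifts of $[c,1]$ that leave $z_0$ in different directions. They never meet again. Otherwise they would enclose a region on whose boundary the nonconstant harmonic function $\Im B$ vanishes. Their union is therefore a crosscut $\Gamma_0$. It misses $U_1,\dots,U_k$, because $B(\Gamma_0)=[c,1]$. Let $U_0$ be a component of $B^{-1}(U')$ whose diameter lies in $\Gamma_0$.

Each crosscut $\Gamma_i$ lies in $Z$. It separates $\D$ into two components and lies in the boundary of both. Let $t_i$ equal $1$ on one component and $-1$ on the other. As $U$ and $U'$ contain no critical values, $\Gamma_i$ either misses $U_j$ or meets it in exactly its diameter. In the first case $t_i$ is constant on $U_j$. In the second it takes opposite values on the two halves of $U_j$.

Put $s_0=\pm t_0$. For $i\ge1$, put $s_i=\pm t_i$ if $\Gamma_i$ misses $U_0$, and $s_i=\pm t_it_0$ otherwise. With the right choice of signs, \eqref{eq:signs} holds.

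\smallskip\noindent
\boxed{\text{Step 3 --- change signs.}}
Let $s:\D\setminus Z\to\{\pm1\}$ be locally constant. The function $sX$, extended by zero on $Z$, is Lipschitz. Indeed, a segment joining points with different values of $s$ must cross $Z$, where $X=0$. Also $\nabla(sX)=s\nabla X$ almost everywhere. Therefore $Q(s_iX,s_jX)=Q(X,s_is_jX)$ and $\E(s_is_jX)=\E(X)$. Proposition~\ref{pr:balanced} and \eqref{eq:EX} now give
\begin{equation}\label{eq:flips}
Q(s_iX)=Q(X)\le\eta,\qquad|Q(s_iX,s_jX)|\le\sqrt{5k\eta}.
\end{equation}
It is essential that the first bound is of order $\eta$, not $\sqrt\eta$.

\smallskip\noindent
\boxed{\text{Step 4 --- round off the creases.}}
Let $x_i$ be the center of the disk $W=B(U_i)$, and let $\chi(\zeta)=1-|\zeta-x_i|^2/\rho_i^2$. Define $\psi_i=\chi\circ B$ on $U_i$ and $\psi_i=0$ elsewhere. These functions are nonnegative and Lipschitz, and
\begin{equation}\label{eq:bumps}
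Q(\psi_i)\le\E(\psi_i)=2\pi,\qquad Q(\psi_i,\psi_j)=0\quad(i\ne j).
\end{equation}
For $j\ne i$ we have $s_iX=\pm X$ on $U_j$, with a fixed sign. So by \eqref{eq:residual},
\begin{equation}\label{eq:offcrease}
|Q(s_iX,\psi_j)|=|Q(X,\psi_j)|\le\sqrt{2\pi\eta}.
\end{equation}

For $j=i$ we have $s_iX=|X|$ on $U_i$. Since $V(|X|,\psi_i)\ge0$, conformal invariance and symmetry give
\[
Q(s_iX,\psi_i)\le\E(|X|,\psi_i)=2\int_{W^+}\nabla X_0\cdot\nabla\chi\,dA ,
\]
where $W^+$ is the upper half of $W$. Recall that $\Delta X_0=-\Lambda X_0$ with $0\leq\Lambda\le1$. By Lemma~\ref{le:disk}, $\partial_yX_0\ge1$ on the real axis and $0\leq X_0\le8y/7$ above it. Green's formula yields
\[
\int_{W^+}\nabla X_0\cdot\nabla\chi\,dA
=-\int_{W\cap\R}\chi\,\partial_yX_0\,dx+\Lambda\int_{W^+}X_0\chi\,dA
\le-\frac43\rho_i+\frac{16}{21}\rho_i^3\le-\rho_i .
\]
Thus
\begin{equation}\label{eq:crease}
Q(s_iX,\psi_i)\le-2\rho_i .
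\end{equation}

\smallskip\noindent
\boxed{\text{Step 5 --- count negative directions.}}
Define
\[
e_i=s_iX+\frac{\rho_i}{\pi}\psi_i,\qquad G_{ij}=Q(e_i,e_j),\qquad0\le i,j\le k .
\]
From \eqref{eq:flips}--\eqref{eq:crease} we obtain
\[
G_{ii}\le\eta-\frac{2\rho_i^2}{\pi},\qquad
G_{ij}^2\le\Big(\sqrt{5k\eta}+\sqrt{\eta/2\pi}\Big)^2\le7k\eta\quad(i\ne j).
\]
Suppose $\eta<\e^2/(1700k^7)$. Then $\eta\le\rho_0^2/\pi$, and so $G_{ii}\le-\rho_i^2/\pi$ for every $i$. When $i\ne j$, at most one of the two indices is $0$, and hence $G_{ii}G_{jj}\ge\e^2/(16\pi^2k^4)$. There are $k(k+1)\le3k^2/2$ ordered pairs with $i\neq j$. Consequently
\[
\sum_{i\ne j}\frac{G_{ij}^2}{G_{ii}G_{jj}}\le168\pi^2\,\frac{k^7\eta}{\e^2}<1 .
\]
The matrix with entries $G_{ij}/\sqrt{G_{ii}G_{jj}}$ therefore differs from $-I$ by a matrix of Hilbert--Schmidt norm less than $1$. So $G$ is negative definite, and $e_0,\dots,e_k$ span a $(k+1)$-dimensional space on which $Q$ is negative definite. This contradicts \eqref{eq:index}.
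\end{proof}

\section{\bf Chains of disks}\label{sec:chains}

It remains to prove sharpness in Theorem~\ref{th:main}, and Proposition~\ref{pr:fail}. Both require joining a disconnected set into a domain without lowering its eigenvalues in the limit.

Let $Y$ be the disjoint union of $n\geq1$ unit disks, possibly together with one square of side at least $2$. For small $t>0$, center the disks at the points $2j(1-t)$, $1\le j\le n$. If the square is present, place it symmetrically about the real axis with its right side on the line $x=1-t$. The union $\Omega_t$ of these overlapping sets is a Lipschitz domain bounded by a Jordan curve. Its area and perimeter tend to those of $Y$ as $t\to0$.

\begin{lemma}[Joining the components]\label{le:chain}
If $\sigma(t)\ge0$ and $\sigma(t)\to\sigma$ as $t\to0$, then for each $i$,
\[
\liminf_{t\to0}\lambda_i(\Omega_t;-\sigma(t))\ge\lambda_i(Y;-\sigma).
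\]
\end{lemma}

\begin{proof}
Cut $\Omega_t$ along the vertical chords where neighboring sets meet, and let $Y_t$ be the disjoint union of the pieces. Cutting enlarges the space of trial functions and adds nonpositive boundary terms to the quadratic form. Hence $\lambda_i(\Omega_t;-\sigma(t))\ge\lambda_i(Y_t;-\sigma(t))$.

Apart from the square, each piece is a disk with one or two small caps removed. Up to translation it is the image of $\D$ under a map $re^{i\theta}\mapsto rR_t(\theta)e^{i\theta}$, where $R_t\to1$ and $R_t'\to0$ in $L^\infty$. Such a map changes each of the three integrals in the Rayleigh quotient by a factor $1+o(1)$. By the trace inequality and the minimax principle, $\lambda_i(Y_t;-\sigma(t))\to\lambda_i(Y;-\sigma)$.
\end{proof}

Taking $Y=\D^{\sqcup k}$ and $\sigma(t)=-\alpha/L(\Omega_t)$ proves the sharpness claim in Theorem~\ref{th:main}.

\begin{proof}[Proof of Proposition~\ref{pr:fail}]
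The idea is to move most of the area out of the disks and into one large square. Let $\Theta$ be the function in \eqref{eq:Theta}. For large $k$ put
\[
\Lambda=18k^{-1/4}\le1,\qquad\sigma=1-\Theta(\Lambda)\in(0,1),\qquad\ell=\sqrt{10k}.
\]
Then $\lambda_2(\D;-\sigma)=\Lambda$.

First we count the eigenvalues of a square of side $\ell$ with parameter $-\sigma$. They are the sums $\mu_p+\mu_q$, where $\mu_1\le\mu_2\le\cdots$ are the Robin eigenvalues of the interval $(0,\ell)$. On each half of the interval, the value of $f^2$ at the endpoint is at most $2\|f\|\|f'\|+\|f\|^2$, because $\ell\geq2$. Hence $\mu_1\ge-2$. Since $H^1_0$ has codimension $2$ in $H^1$ of an interval, we also have $\mu_{p+2}\ge(\pi p/\ell)^2$.

So at most $\Lambda\ell^2/4\pi$ pairs with $p,q\ge3$ satisfy $\mu_p+\mu_q<\Lambda$. If one index is $1$ or $2$ then the other eigenvalue must be less than $3$, which leaves at most $4(2+\sqrt3\,\ell/\pi)\le7\ell$ further pairs. The square thus has at most
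\[
j=\big\lceil\Lambda\ell^2/4\pi+7\ell\big\rceil
\]
eigenvalues below $\Lambda$. Note that $j<k$ for large $k$.

Let $Y$ consist of the square and $n=k-j$ unit disks. Each disk has one eigenvalue below $\Lambda$, so $\lambda_{k+1}(Y;-\sigma)\ge\Lambda$. The perimeter-scaled parameter of $Y$ is $\alpha=-\sigma(2\pi n+4\ell)$. Write $\delta=\alpha+2\pi k$ and $M=\Lambda A(Y)=\Lambda(\pi n+\ell^2)$. Then
\[
\delta-\frac M2=\Big(2\pi j-\frac{\Lambda\ell^2}2\Big)+2\pi n\Big(\Theta(\Lambda)-\frac\Lambda4\Big)-4\sigma\ell .
\]
The right side is positive. For large $k$ we have $7\ell+1\le23\sqrt k$ and $\Theta(\Lambda)-\Lambda/4\le\Lambda^2/48$, and so
\begin{equation}\label{eq:deltaupper}
0<\frac{\delta}{2\pi k}\le\frac{M}{4\pi k}+\frac{23}{\sqrt k}+\frac{\Lambda^2}{48}.
\end{equation}
Since $M\le(\pi+10)\Lambda k$, this shows $\delta<120k^{3/4}$ for large $k$.

On the other hand $M/\pi k\ge3\Lambda$, and so \eqref{eq:Theta} gives
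\[
\Theta\Big(\frac M{\pi k}\Big)\ge\frac M{4\pi k}+\frac{9\Lambda^2}{96}.
\]
This exceeds the right side of \eqref{eq:deltaupper}, because $7\Lambda^2/96=23.625/\sqrt k$. But $\delta/2\pi k$ is the value of the increasing function $\Theta$ at $\lambda_2(\D;\alpha/2\pi k)$. Therefore
\[
\lambda_{k+1}(Y;-\sigma)A(Y)\ge M>k\pi\lambda_2(\D;\alpha/2\pi k).
\]
By Lemma~\ref{le:chain} and continuity, the strict inequality persists for $\Omega_t$ with the parameter $\alpha_t=-\sigma L(\Omega_t)$, when $t$ is small.
\end{proof}

\appendix

\section{\bf The Robin problem on the unit disk}\label{sec:disk}

Here the boundary condition is $\partial_\nu v+av=0$ on $\partial\D$, with no division by the perimeter. We quote the following facts from \cite[Section 5]{FL20}. The first eigenvalue is simple. The second eigenvalue $\Lambda=\lambda_2(\D;a)$ has an eigenfunction $v=g(r)e^{i\theta}$, and so it is the lowest eigenvalue for that angular mode. If $a=-1$ then $\Lambda=0$ and $g(r)=r$. If $a>-1$ then $\Lambda=x^2$ and $g(r)=J_1(xr)/J_1(x)$, where $x\in(0,j_{1,1})$ solves $xJ_1'(x)/J_1(x)=-a$.

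By the product formula for $J_1$, the last equation says $1+a=\Theta(\Lambda)$, where
\begin{equation}\label{eq:Theta}
\Theta(\Lambda)=\sum_{p=1}^\infty\frac{2\Lambda}{j_{1,p}^2-\Lambda}=\frac\Lambda4+\frac{\Lambda^2}{96}+\cdots,\qquad0\le\Lambda<j_{1,1}^2 .
\end{equation}
The coefficients of the higher powers in this series are all positive.

\begin{lemma}[The second eigenfunction near the Steklov threshold]\label{le:disk}
Let $a\in[-1,-3/4]$. Then $0\le\Lambda\le4(1+a)\le1$, and for $0<r\le1$,
\[
1\le\frac{g(r)}r\le\frac87,\qquad0<g'(r)\le\frac{g(r)}r .
\]
Consequently $|\nabla\Im v|\le8/7$, the mean value $\beta$ of $g^2$ over $\D$ lies in $[1/2,32/49]$, and $g(r_*)^2=\beta$ for some $r_*<5/6$.
\end{lemma}

\begin{proof}
The bound on $\Lambda$ follows from \eqref{eq:Theta}. The remaining claims are clear when $\Lambda=0$, so let $0<x\le1$. On $(0,1]$ the function $J_1$ has positive derivative, while $J_1(t)/t$ decreases from $1/2$ and is at least $1/2-t^2/16\ge7/16$. This gives the displayed inequalities.

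The gradient bound follows from $|\nabla\Im v|^2=(g')^2\sin^2\theta+(g/r)^2\cos^2\theta$. The bounds on $\beta$ follow by integrating $r^2\le g^2\le(8/7)^2r^2$. Lastly, $r_*\le g(r_*)=\sqrt\beta\le\sqrt{32/49}<5/6$.
\end{proof}

\end{document}
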